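\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\Fin}{\operatorname{Fin}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Degrees of categoricity of $L^p$ spaces]{Degrees of categoricity of
$L^p$ spaces via gaps in closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p \geq 1$ be a computable real other than $2$. Brown and McNicholl proved
that $\ell^p_n \oplus L^p[0,1]$ has degree of categoricity $\mathbf{0'}$ and that
$\ell^p \oplus L^p[0,1]$ has degree of categoricity $\mathbf{0''}$. We give a
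short, self-contained proof. Every computable presentation of a nonzero $L^p$
space is computably isometric to the closed span of the functions
$\chi_{[0,q_k]}$ for a computable sequence of reals $q_k$. The atoms become the
gaps in the closure of this sequence, and both the upper and the lower bounds
follow from one explicit isometry.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This note belongs to the effective theory of metric structures developed by
Melnikov and Nies \cite{Melnikov, MelnikovNies}, and concerns the difficulty of
finding an isometry between two computable copies of an $L^p$ space. That
difficulty is measured by the \emph{degree of categoricity}: the least Turing
degree that computes an isometric isomorphism between any two computable
presentations of the space.

Let $p \geq 1$ be computable. The case $p = 2$ goes back to Pour-El and Richards
\cite{PR}. For $p \neq 2$, McNicholl \cite{McN} showed that the degree of
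categoricity is $\mathbf{0}$ for $\ell^p_n$ and $\mathbf{0'}$ for $\ell^p$, and
Clanin, McNicholl, and Stull \cite{CMS} showed that it is $\mathbf{0}$ for
$L^p[0,1]$. The remaining separable spaces are covered by the main theorem of
Brown and McNicholl \cite{BM}, which we reprove.

\begin{theorem}[Brown and McNicholl]\label{thm:main}
Let $p \geq 1$ be a computable real with $p \neq 2$. Let $\Omega$ be a separable
measure space that has an atom but is not purely atomic, with
$L^p(\Omega) \neq \{0\}$. Then $L^p(\Omega)$ has degree of categoricity
\begin{enumerate}
\item $\mathbf{0'}$, when the number of atoms is finite;
\item $\mathbf{0''}$, when the number of atoms is infinite.
\end{enumerate}
\end{theorem}

As is implicit in \cite{BM}, atoms are counted modulo null sets, and one
disregards any part of $\Omega$ on which all $L^p$ functions vanish, such as an
atom of infinite measure. If $\Omega$ is as in the theorem and has $n$ atoms,
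$1 \leq n \leq \omega$, then by the classical classification of separable $L^p$
spaces \cite{CM}, $L^p(\Omega)$ is isometrically isomorphic to
\[
\X_n = \ell^p_n \oplus L^p[0,1], \qquad \text{where } \ell^p_\omega = \ell^p.
\]
So the theorem is a statement about the spaces $\X_n$.

The proof in \cite{BM} starts from a computable disintegration, a tree of
vectors whose existence is a principal result of \cite{CMS}. It partitions the
tree into almost norm-maximizing chains by the method of \cite{McN}, proves that
the limits along these chains account for the atoms, and bounds the complexity
of the projections onto the two summands. It then applies relativizations of the
categoricity theorems for $\ell^p_n$ and $L^p[0,1]$.

The proof below assumes none of these results. We replace the tree by a
\emph{linearly ordered} family of vectors, which is found by a direct search.
Up to computable isometry, such a family is described by its norms, and so by a
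computable sequence in $[0,1]$. Let $K$ be the closure of that sequence. The
atoms correspond to the gaps of $K$, the nonatomic part corresponds to Lebesgue
measure on $K$, and there is a one-line formula for an isometry onto $\X_n$. The
theorem then comes down to the fact that $\emptyset'$ lists the gaps, while
adding up infinitely many of their lengths takes one more jump.

Several ingredients are borrowed. Lemma \ref{lm:sigma} is McNicholl's sharpening
\cite{McN} of an inequality of Lamperti \cite{Lamperti}. Using it to pass from
approximate to exact configurations of vectors is an idea of \cite{McN, CMS},
and Theorem \ref{thm:ladder} is a linearly ordered version of the disintegration
theorem of \cite{CMS}, with a short proof in the style of the effective Baire
category theorem. Matching vectors with intervals of the appropriate lengths
also comes from \cite{CMS}. Brown, McNicholl, and Melnikov \cite{BMM} use that
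device as well, and they build $L^p$ spaces from linear orders to prove hardness
results. Our lower bounds code the same objects as \cite{BM}, a left-c.e.\ real
and the set $\Fin$. The overall plan is analogous to representing a countable
Boolean algebra as an interval algebra. What we add is the short route to the
normal form, and the derivation of all four bounds from its gaps. Lebesgue
spaces are also treated in the monograph \cite{FGM}, which we have not been able
to consult; see \cite{XZ} for recent developments.

Section \ref{sec:back} fixes terminology, and Section \ref{sec:prelim} contains
the elementary lemmas. The normal form is obtained in Section \ref{sec:normal}.
The upper and lower bounds follow in Sections \ref{sec:upper} and
\ref{sec:lower}, and Section \ref{sec:conclusion} notes some by-products.

\section{Background}\label{sec:back}

From now on $p \geq 1$ is computable and $p \neq 2$. Scalars may be real or
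complex, $\lambda$ is Lebesgue measure, and direct sums carry the norm
$\norm{(f,g)}^p = \norm{f}^p + \norm{g}^p$. The standard basis of $\ell^p_n$ is
$(e_j)_{j<n}$. We allow the zero spaces $\ell^p_0$ and $L^p[0,0]$.

Vectors $f,g$ of an $L^p$ space are \emph{disjoint} if $fg = 0$ almost
everywhere. We write $f \preceq g$ if $f = g\chi_A$ for a measurable set $A$,
that is, if $f$ and $g - f$ are disjoint. A family of vectors is \emph{linearly
dense} if its closed span is the whole space.

A \emph{presentation} $\B^\#$ of a Banach space $\B$ is given by a linearly dense
sequence of \emph{generators}. Finite combinations of generators with rational
(in the complex case, Gaussian rational) coefficients are \emph{rational
vectors}. The presentation is \emph{computable} if their norms are uniformly
computable reals. The \emph{standard} presentation of $\X_n$ is generated by the
$e_j$ and the characteristic functions of dyadic intervals; it is computable.

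Let $Y$ be an oracle. A sequence $(f_k)$ is \emph{$Y$-computable} in $\B^\#$ if
$Y$ computes, from $k$ and $i$, a rational vector within $2^{-i}$ of $f_k$. A
bounded linear map between computable presentations is \emph{$Y$-computable} if
it sends the generators to a $Y$-computable sequence. This agrees with the usual
definition \cite[Section 2.2.2]{CMS}, and such maps are closed under composition.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional analysis}

For vectors $f,g$ of an $L^p$ space, put
\[
\sigma(f,g) = \frac{\norm{f+g}^p + \norm{f-g}^p - 2\norm{f}^p - 2\norm{g}^p}
{2(2^{p/2} - 2)}.
\]

\begin{lemma}[Lamperti, McNicholl]\label{lm:sigma}
$\norm{\min(|f|,|g|)}^p \leq \sigma(f,g)$. Moreover, $\sigma(f,g) = 0$ if and
only if $f$ and $g$ are disjoint.
\end{lemma}

\begin{proof}
It suffices to prove the inequality for scalars $z,w$ and integrate. Put
$r = p/2$, $a = |z|^2$, $b = |w|^2$, and assume $a \geq b$. If $r > 1$, then the
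identity $|z+w|^2 + |z-w|^2 = 2(a+b)$ and the convexity of $x^r$ give
\[
|z+w|^p + |z-w|^p \geq 2(a+b)^r, \qquad (a+b)^r - a^r \geq (2b)^r - b^r.
\]
So the numerator of $\sigma(z,w)$ is at least $2(2^r - 2)b^r$, and
$\sigma(z,w) \geq b^r = |w|^p$. If $r < 1$, both displayed inequalities are
reversed and the denominator is negative, so the conclusion is the same. Thus
$\sigma(f,g) = 0$ implies disjointness. The converse is immediate.
\end{proof}

\begin{lemma}\label{lm:summands}
An isometric isomorphism of $\ell^p_n \oplus L^p[0,m]$ onto
$\ell^p_{n'} \oplus L^p[0,m']$ maps each summand onto the corresponding summand.
In particular $n = n'$, and $m > 0$ if and only if $m' > 0$.
\end{lemma}

\begin{proof}
The map and its inverse preserve $\sigma$, and hence disjointness. The first
summand is the closed span of the vectors that are not sums of two nonzero
disjoint vectors, since these are the multiples of the $e_j$. The second summand
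consists of the vectors disjoint from everything in the first.
\end{proof}

\begin{definition}
A \emph{ladder} is a map $v$ from a set of reals into an $L^p$ space such that
$v(s) \preceq v(t)$ whenever $s < t$.
\end{definition}

The \emph{increments} of a vector-valued map $v$ on $\{t_1 < \dots < t_N\}$ are
$d_1 = v(t_1)$ and $d_i = v(t_i) - v(t_{i-1})$ for $i > 1$. Such a map is a
ladder exactly when its increments are pairwise disjoint. Define its
\emph{defect} by
\[
\delta(v) = \sum_{i \neq j} \sigma(d_i,d_j)^{1/p}.
\]
The defect is continuous in the values of $v$, and it vanishes on ladders.

\begin{lemma}\label{lm:round}
For every map $v$ from a finite set of reals into an $L^p$ space, there is a
ladder $w$ on the same set with $\norm{w(t) - v(t)} \leq \delta(v)$ for all $t$.
\end{lemma}

\begin{proof}
At each point of the measure space, keep the first increment $d_i$ of largest
modulus and replace the others by $0$. This gives pairwise disjoint vectors
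$d_i'$ with $|d_i - d_i'| \leq \sum_{j \neq i} \min(|d_i|,|d_j|)$. By Lemma
\ref{lm:sigma}, $\sum_i \norm{d_i - d_i'} \leq \delta(v)$. Let $w$ have
increments $d_i'$.
\end{proof}

\begin{lemma}\label{lm:match}
Let $v,w$ be ladders with the same domain, possibly in different $L^p$ spaces.
If $\norm{v(t)} = \norm{w(t)}$ for all $t$, then $v(t) \mapsto w(t)$ extends to
an isometric isomorphism between their closed spans.
\end{lemma}

\begin{proof}
Given $t_1 < \dots < t_N$, expand in increments. With $v(t_0)$ read as $0$,
\[
\Bigl\| \sum_i c_i v(t_i) \Bigr\|^p
= \sum_i |c_i + \dots + c_N|^p \bigl( \norm{v(t_i)}^p - \norm{v(t_{i-1})}^p \bigr).
\]
The same formula holds for $w$.
\end{proof}

\subsection{Computable analysis}

We need only the following standard observation.

\begin{lemma}\label{lm:comp}
Let $T$ be an isometric isomorphism between computable presentations. If $T$
sends some linearly dense $Y$-computable sequence $(f_k)$ to a $Y$-computable
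sequence, then $T$ and $T^{-1}$ are $Y$-computable.
\end{lemma}

\begin{proof}
Given a generator $x$ and $i \in \N$, use $Y$ to search for a rational
combination with $\norm{x - \sum c_k f_k} < 2^{-i}$. Then $\sum c_k Tf_k$ is
within $2^{-i}$ of $Tx$. The hypothesis is symmetric in $T$ and $T^{-1}$.
\end{proof}

\section{A normal form for computable presentations}\label{sec:normal}

Let $D_l = \{i2^{-l} : 1 \leq i \leq 2^l\}$ and $D = \bigcup_l D_l$.

\begin{theorem}\label{thm:ladder}
Every computable presentation $\B^\#$ of an $L^p$ space has a computable,
linearly dense ladder $\phi : D \to \B$.
\end{theorem}

\begin{proof}
Let $x_1, x_2, \dots$ effectively list the rational vectors, each infinitely
often. We compute integers $l_s$, maps $v_s$ from $D_{l_s}$ to the rational
vectors, and rationals $r_s > 0$. Start with $l_0 = 0$, $v_0(1) = 0$, and
$r_0 = 1$. At stage $s \geq 1$, search for $l_s > l_{s-1}$, $v_s$,
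$r_s \leq r_{s-1}/2$, and rational scalars $(c_t)_{t \in D_{l_s}}$ such that
\begin{enumerate}
\item[(a)] $\delta(v_s) < r_s$;
\item[(b)] $\norm{v_s(t) - v_{s-1}(t)} < r_{s-1}$ for all $t \in D_{l_{s-1}}$;
\item[(c)] $\norm{x_s - \sum_t c_t v_s(t)} + 2r_s \sum_t |c_t| < 2^{-s}$.
\end{enumerate}
These are strict inequalities between computable reals, so the search halts if
a solution exists. Note that (a) also holds for $s = 0$.

\emph{A solution exists.} By (a) at stage $s-1$ and Lemma \ref{lm:round}, there
is a ladder $w$ on $D_{l_{s-1}}$ that satisfies (b) in place of $v_s$. Add to
$w(1)$ a small positive multiple of $x_s\chi_Z$, where $Z$ is the zero set of
$w(1)$. Then $w$ is still a ladder satisfying (b), and now $x_s = g \cdot w(1)$
for some measurable function $g$. By dominated convergence, there is a simple
function $h$ with $\norm{x_s - h \cdot w(1)} < 2^{-s}$.

Partition the measure space into measurable sets $A_1, \dots, A_{2^k}$, possibly
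empty, on which $h$ is constant; here $k \geq 1$. Replace each increment $d$ of
$w$ by the $2^k$ consecutive increments $d\chi_{A_1}, \dots, d\chi_{A_{2^k}}$.
This extends $w$ to a ladder on $D_{l_s}$, where $l_s = l_{s-1} + k$, and the
span of the extension contains $h \cdot w(1)$. So there are rational scalars
$c_t$ with $\norm{x_s - \sum_t c_t w(t)} < 2^{-s}$. Since $\delta(w) = 0$, the
map $w$ satisfies (a)--(c) for every sufficiently small $r_s > 0$. Fix such a
rational $r_s$. By continuity, any map into the rational vectors that is close
enough to $w$ is a solution.

\emph{The limit.} By (b), $\phi(t) = \lim_s v_s(t)$ exists for each $t \in D$,
and
\[
\norm{\phi(t) - v_s(t)} \leq 2r_s \leq 2^{1-s} \qquad (t \in D_{l_s}).
\]
So $\phi$ is computable. By (c), $x_s$ is within $2^{-s}$ of the span of $\phi$,
so $\phi$ is linearly dense. By (a) and Lemma \ref{lm:round}, $\phi$ is a
pointwise limit of ladders on the sets $D_{l_s}$. The relation $f \preceq g$ is
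closed, being equivalent to $\sigma(f, g-f) = 0$. Hence $\phi$ is a ladder.
\end{proof}

Let $\q = (q_k)_{k \in \N}$ be a computable sequence of reals in $[0,1]$ whose
terms include $0$ and $1$. Write $L(\q)$ for the closed span in $L^p[0,1]$ of
the vectors $\chi_{[0,q_k]}$, presented with these vectors as generators. This
presentation is computable, because its generators form a computable sequence in
the standard presentation of $L^p[0,1]$.

\begin{corollary}\label{cor:normal}
Every computable presentation of a nonzero $L^p$ space is computably
isometrically isomorphic to some $L(\q)$.
\end{corollary}

\begin{proof}
Take $\phi$ from Theorem \ref{thm:ladder}. Since the space is nonzero, so is
$\phi(1)$, and we may rescale so that $\norm{\phi(1)} = 1$. Let $\q$ list $0$ and
the numbers $\norm{\phi(t)}^p$ for $t \in D$. By Lemma \ref{lm:match},
$\phi(t) \mapsto \chi_{[0,\norm{\phi(t)}^p]}$ extends to an isometric isomorphism
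onto $L(\q)$. It is computable by Lemma \ref{lm:comp}.
\end{proof}

We now identify $L(\q)$. Let $K$ be the closure of $\{q_k : k \in \N\}$, and let
$m = \lambda(K)$. The \emph{gaps} of $K$ are the components of
$[0,1] \setminus K$; they are open intervals with endpoints in $K$. List them in
any order as $(G_j)_{j<n}$, where $0 \leq n \leq \omega$. For $t \in K$, put
\[
a(t) = \sum_{G_j \subseteq [0,t]} \lambda(G_j)^{1/p} e_j \in \ell^p_n,
\qquad F(t) = \lambda(K \cap [0,t]).
\]
Since $[0,t]$ is the disjoint union of $K \cap [0,t]$ and the gaps it contains,
\begin{equation}\label{eq:t}
\norm{a(t)}^p + F(t) = t.
\end{equation}

\begin{lemma}\label{lm:V}
There is an isometric isomorphism $V$ of $L(\q)$ onto
$\ell^p_n \oplus L^p[0,m]$ with
\[
V\chi_{[0,t]} = \bigl( a(t), \chi_{[0,F(t)]} \bigr) \qquad (t \in K).
\]
\end{lemma}

\begin{proof}
By continuity, the ladder $(\chi_{[0,t]})_{t \in K}$ has closed span $L(\q)$. The
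right side is also a ladder on $K$, and it has the same norms by \eqref{eq:t}.
So Lemma \ref{lm:match} yields an isometry $V$ with closed range.

If $G_j = (s,t)$, then
$V(\chi_{[0,t]} - \chi_{[0,s]}) = (\lambda(G_j)^{1/p}e_j, 0)$. Thus the range
contains the first summand, and therefore contains $(0,\chi_{[0,F(t)]})$ for all
$t \in K$. The function $t \mapsto \lambda(K \cap [0,t])$ maps $[0,1]$ onto
$[0,m]$ and is constant on the closure of each gap, so $F[K] = [0,m]$. Hence the
range contains the second summand as well.
\end{proof}

By Lemmas \ref{lm:summands} and \ref{lm:V}, \emph{$L(\q)$ is isometrically
isomorphic to $\X_n$ if and only if $K$ has exactly $n$ gaps and positive
measure.}

\section{Upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Let $Y = \emptyset'$ if $1 \leq n < \omega$, and let $Y = \emptyset''$ if
$n = \omega$. Then $Y$ computes an isometric isomorphism between any two
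computable presentations of $\X_n$.
\end{theorem}

\begin{proof}
By Corollary \ref{cor:normal} and Lemma \ref{lm:comp}, it suffices to compute
from $Y$ an isometric isomorphism of $L(\q)$ onto the standard presentation of
$\X_n$, where $K$ has $n$ gaps and $m > 0$.

First, $\emptyset'$ lists the gaps. A rational $y \in (0,1)$ lies in a gap if and
only if $\exists i\, \forall k\ |y - q_k| \geq 2^{-i}$. This condition is
$\Sigma^0_2$, so $\emptyset'$ enumerates these rationals. Two of them lie in the
same gap if and only if no $q_k$ lies strictly between them, which $\emptyset'$
decides. So $\emptyset'$ lists rationals $(y_j)_{j<n}$, one from each gap; let
$G_j$ be the gap containing $y_j$. Since $q_k \neq y_j$, we can decide from $k$
and $y_j$ whether $y_j < q_k$, that is, whether $G_j \subseteq [0,q_k]$. The
endpoints of $G_j$ are
\[
\sup\{q_k : q_k < y_j\} \quad \text{and} \quad \inf\{q_k : q_k > y_j\},
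\]
so $\lambda(G_j)$ is $\emptyset'$-computable uniformly in $j$.

Next, $Y$ computes $1 - m = \sum_{j<n} \lambda(G_j)$. Indeed, this is a finite
sum of $\emptyset'$-computable reals if $n < \omega$, and the limit of an
increasing $\emptyset'$-computable sequence if $n = \omega$. Consequently $Y$
computes the tails $\sum_{j \geq N} \lambda(G_j)$, which tend to $0$. Dropping
the terms with $j \geq N$ from $a(q_k)$ causes an error whose norm has $p$th
power at most this tail. So the sequence $(a(q_k))_k$ is $Y$-computable, and by
\eqref{eq:t} so is $(F(q_k))_k$.

Finally, follow $V$ by the rescaling of $L^p[0,m]$ onto $L^p[0,1]$. The result is
an isometric isomorphism of $L(\q)$ onto $\X_n$ that acts on the generators by
\[
\chi_{[0,q_k]} \longmapsto \bigl( a(q_k),\ m^{1/p}\chi_{[0,F(q_k)/m]} \bigr).
\]
It is therefore $Y$-computable.
\end{proof}

\section{Lower bounds}\label{sec:lower}

Both lower bounds rest on the fact that every isometry reveals $F$.

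\begin{lemma}\label{lm:F}
If $Y$ computes an isometric isomorphism $T$ of $L(\q)$ onto the standard
presentation of $\X_n$, then $F(q_k)$ is $Y$-computable uniformly in $k$.
\end{lemma}

\begin{proof}
Write $T\chi_{[0,q_k]} = (b_k, g_k)$. The sequence $(g_k)$ is $Y$-computable in
$L^p[0,1]$. By Lemma \ref{lm:summands}, $TV^{-1}$ preserves the two summands, so
$\norm{g_k}^p = \norm{\chi_{[0,F(q_k)]}}^p = F(q_k)$.
\end{proof}

\subsection{Finitely many atoms}

\begin{theorem}\label{thm:lower.finite}
For $1 \leq n < \omega$, there is a computable presentation of $\X_n$ such that
every oracle computing an isometric isomorphism of it onto the standard
presentation computes $\emptyset'$.
\end{theorem}

\begin{proof}
Let $\gamma = \sum_{e \in \emptyset'} 2^{-e-2}$. This is a left-c.e.\ real in
$(0,1/2)$ that computes $\emptyset'$. Let $\q$ enumerate the rationals in
$[0,\gamma)$ together with $n$ fixed rationals from $[1/2,1]$, one of which is
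$1$. Then $K$ consists of $[0,\gamma]$ and $n$ isolated points. It has $n$ gaps
and positive measure, so $L(\q)$ is a computable presentation of $\X_n$. Since
$F(1) = \gamma$, Lemma \ref{lm:F} finishes the proof.
\end{proof}

\subsection{Infinitely many atoms}

Let $W_e$ be the $e$th c.e.\ set. The set $\Fin = \{e : W_e \text{ is finite}\}$
has degree $\mathbf{0''}$ \cite{Soare}.

\begin{theorem}\label{thm:lower.infinite}
There is a computable presentation of $\X_\omega$ such that every oracle
computing an isometric isomorphism of it onto the standard presentation computes
$\emptyset''$.
\end{theorem}

\begin{proof}
Let $J_e = [2^{-e-1}, 2^{-e}]$, and fix uniformly computable lists of the
rationals in these intervals. Enumerate into $\q$ the number $0$ and all the
numbers $2^{-e}$. In addition, each time a new element enters $W_e$, enumerate
the next rational on the list for $J_e$. Then $K \cap J_e$ is finite if
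$e \in \Fin$, and is all of $J_e$ otherwise. So $K$ has infinitely many gaps and
positive measure, and $L(\q)$ is a computable presentation of $\X_\omega$.
Moreover,
\[
F(2^{-e}) - F(2^{-e-1}) =
\begin{cases}
0 & \text{if } e \in \Fin,\\
2^{-e-1} & \text{otherwise.}
\end{cases}
\]
By Lemma \ref{lm:F}, any oracle as in the statement can tell these cases apart.
\end{proof}

Theorems \ref{thm:upper}, \ref{thm:lower.finite}, and \ref{thm:lower.infinite}
together prove Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

For $p \neq 2$, the categoricity theorems that serve as inputs to \cite{BM} are
degenerate cases of the argument above. For a presentation of $L^p[0,1]$, the set
$K$ has no gaps, so $V$ is the identity and is computable; this is the theorem of
\cite{CMS}. For a presentation of $\ell^p_n$ with $n$ finite, $K$ is a finite set
of computable reals, so $V$ is again computable. For a presentation of $\ell^p$
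we have $m = 0$, so the lengths of the gaps sum to $1$ and $\emptyset'$ computes
$V$. These are the upper bounds of \cite{McN}. The second jump is needed only
when there are infinitely many gaps and their total length is not known in
advance.

\end{document}
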